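\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dimh}{\dim_{\mathrm H}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\GC}{\mathsf{GC}}

\title{The Isomorphism Problem for Hausdorff Measures\\ Is Independent of ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
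A question of Weiss and Preiss asks whether Hausdorff measures of different dimensions can be isomorphic as measure spaces. M\'ath\'e (2008) proved that there is no Borel isomorphism. For the full $\sigma$-algebras of measurable sets, Elekes (2005) obtained isomorphisms from the continuum hypothesis, leaving the question open in ZFC.

We prove that this question is independent of ZFC. In the Cohen model, for $0<s<t<n$, no bijection of $\R^n$ even matches the measurable sets and null sets of $s$-dimensional Hausdorff measure with those of $t$-dimensional Hausdorff measure.

The proof rests on a restriction theorem for measurable maps. It holds for separable metric spaces and general gauge functions, the setting to which J.~Lutz, N.~Lutz, and Mayordomo extended the point-to-set principle. It follows that, in the same model, the ratio $\dimh(X)/s$ is an invariant of the abstract measure space $(X,H^s)$ for every analytic metric space $X$ of positive measure. We also classify the gauged Hausdorff measures on Euclidean spaces up to bijections preserving measurable sets and null sets. For Borel maps, these results hold in ZFC.
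\end{abstract}

\section{Introduction}\label{sec:intro}

Many theorems of fractal geometry assume that a set or a map is Borel, and it is often hard to tell whether the theorem needs this assumption or only its proof does. The \emph{point-to-set principle}~\cite{LL} has removed such assumptions from intersection and projection theorems~\cite{Lutz,LS}. J.~Lutz, N.~Lutz, and Mayordomo~\cite{LLM} carried the principle to separable metric spaces and gauged dimensions, and they proposed that existing classical questions be attacked in that generality. This paper settles one such question, in which the role of the Borel assumption is the whole issue. It asks whether a Hausdorff measure, regarded as an abstract measure space, determines its own dimension.

Write $H^s$ for $s$-dimensional Hausdorff measure and $\mathcal M^s$ for its $\sigma$-algebra of measurable sets. The question, attributed to Weiss and circulated by Preiss, is whether $H^s$ and $H^t$ can be isomorphic when $s\neq t$. It has two forms. M\'ath\'e~\cite{Mathe} proved that the restrictions of these measures to the Borel sets are not isomorphic. Elekes~\cite{Elekes} proved that the continuum hypothesis (CH) implies
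\begin{equation}\label{eq:iso}
(\R^n,\mathcal M^s,H^s)\cong(\R^n,\mathcal M^t,H^t)
\end{equation}
for all $0<s<t<n$. To our knowledge, it has remained open whether~\eqref{eq:iso} is a theorem of ZFC.

Two natural ways of refuting~\eqref{eq:iso} do not work. One is to reduce to the Borel case by Lusin's theorem. This makes a measurable map continuous on large parts of each set of \emph{finite} $H^s$ measure, but such sets have dimension at most $s$, and M\'ath\'e's argument needs a Borel map on a set of larger dimension. The other is to find a model in which the null ideals have different covering or uniformity numbers. Elekes and Stepr\=ans~\cite{ES} asked whether this is possible, and Goto~\cite{Goto} recently proved, working in Cantor space, that these numbers do not depend on $s\in(0,1)$.

Our first main result (Theorem~\ref{thm:main}) is a restriction theorem for measurable maps between separable metric spaces. It assumes a principle $\GC$ that holds after adding enough Cohen reals. For power gauges it says the following. If $X$ is analytic, $0<s<\dimh(X)$, and
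\[\frac{\dimh(Y)}{t}<\frac{\dimh(X)}{s},\]
then every $H^s$-measurable map $f:X\to Y$ admits a set $E\subseteq X$ with
\begin{equation}\label{eq:restrict}
H^s(E)>0\quad\text{and}\quad H^t(f(E))=0.
\end{equation}
The closest earlier result is M\'ath\'e's theorem~\cite{Mathe} that, for a Borel map $f$ from a Borel set $X\subseteq\R^n$ to $\R^m$ and $d\in[0,1]$, some Borel $E\subseteq X$ has $\dimh(E)=d\dimh(X)$ and $\dimh(f(E))\le d\dimh(f(X))$.

Our second main result (Theorem~\ref{thm:indep}) is that~\eqref{eq:iso} is independent of ZFC. More generally, under $\GC$, an isomorphism between $(X,H^s)$ and $(Y,H^t)$, where $X$ and $Y$ are analytic metric spaces of positive measure, forces
\begin{equation}\label{eq:ratio}
\frac{\dimh(X)}{s}=\frac{\dimh(Y)}{t}.
\end{equation}
Only the ratio can be an invariant, since replacing a metric $\rho$ by $\rho^{1/2}$ doubles both the dimension and the exponent.

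Our third main result (Theorem~\ref{thm:class}) treats general gauges on Euclidean spaces. Under $\GC$, the measures $H^\varphi$ on $\R^n$ and $H^\psi$ on $\R^m$ have the same measurable sets and null sets, up to a bijection, exactly when
\[\varphi(u^{1/n})\asymp\psi(u^{1/m})\quad\text{as }u\to0^+.\]
Here the gauges are normalized as in Section~\ref{sec:iso}. Thus even the gauges $r^s$ and $r^s\log(1/r)$ are distinguished.

The point-to-set principle explains the difficulty in~\eqref{eq:restrict}. By~\cite[Theorem 4.1]{LLM}, that conclusion yields an oracle $B$ such that, for every oracle $A$ and every $\varepsilon>0$, some point $x$ has
\[\dim^B(f(x))\le t\quad\text{and}\quad\dim^A(x)>s-\varepsilon.\]
If~\eqref{eq:restrict} fails, then each oracle $B$ that compresses image points can be answered by an oracle $A$ that compresses their preimages, and $A$ may depend on $B$ in an arbitrary way. We take $B$ to be generic, so that this dependence becomes continuous, and then show that no continuous answer works. The proof handles directly the covers that these oracles would encode, and it needs no Kolmogorov complexity.

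Two ingredients have well-known precedents. Random thinning of a cover goes back to percolation arguments of Hawkes~\cite{Hawkes} and Lyons~\cite{Lyons}, and M\'ath\'e's proof also uses a random construction. Testing a nondefinable map on a generic object is the strategy of Shelah's work on automorphisms of $\mathcal P(\N)/\mathrm{fin}$~\cite{Shelah82}.

\section{Gauged Hausdorff Measures}\label{sec:prelim}

All metric spaces in this paper are separable. A space is \emph{analytic} if it is an analytic subset of its completion. We write $B_r(x)$ for an open ball. We use the \emph{$5r$-covering lemma}~\cite[Theorem 1.2]{Heinonen}: every family of balls of bounded radii has a countable disjoint subfamily whose fivefold enlargements cover the union of the family.

\begin{defn}[gauge, measure, and content]
A \emph{gauge} is a continuous nondecreasing function $\varphi:[0,\infty)\to[0,\infty)$ whose only zero is $0$. It is \emph{doubling} if $\varphi(2r)/\varphi(r)$ is bounded on $(0,\infty)$. The \emph{$\varphi$-cost} of a countable family $\cU$ of sets is $\sum_{U\in\cU}\varphi(\diam U)$. For $0<\delta\le\infty$, let $H^\varphi_\delta(E)$ be the infimum of the $\varphi$-costs of countable covers of $E$ by sets of diameter at most $\delta$. The \emph{Hausdorff measure} of $E$ is $H^\varphi(E)=\lim_{\delta\to0^+}H^\varphi_\delta(E)$, and its \emph{content} is $H^\varphi_\infty(E)$.
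\end{defn}

Measure and content have the same null sets. Measurability is meant in Carath\'eodory's sense. Since $H^\varphi$ is Borel regular, a set $M$ is measurable if and only if, for every Borel set $B$ of finite measure, $M\cap B$ differs from a Borel set by a null set. A map is \emph{$H^\varphi$-measurable} if preimages of open sets are measurable.

\begin{defn}[equivalence and isomorphism]
An \emph{equivalence} from $(X,H^\varphi)$ to $(Y,H^\psi)$ is a bijection $f:X\to Y$ such that $E$ is measurable if and only if $f(E)$ is measurable, and $E$ is null if and only if $f(E)$ is null. It is an \emph{isomorphism} if also $H^\psi(f(E))=H^\varphi(E)$ for all measurable $E$.
\end{defn}

Howroyd~\cite{Howroyd} proved that, for a doubling gauge, every analytic space of positive measure has a compact subset of positive finite measure. We use a standard refinement of this theorem, which is derived in the appendix.

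\begin{lemma}\label{lem:frostman}
If $X$ is analytic, $g$ is a doubling gauge, and $H^g(X)>0$, then there are a compact set $K\subseteq X$ and a constant $C$ such that $0<H^g(K)<\infty$ and $H^g(K\cap U)\le Cg(\diam U)$ for all bounded $U\subseteq X$.
\end{lemma}

The next two definitions let us compare gauges on different spaces.

\begin{defn}[scaling function]
A \emph{scaling function} is a gauge $\Phi$ such that $\Phi(1)=1$ and $\Phi(u)/u$ is nonincreasing.
\end{defn}

The basic example is $\Phi(u)=u^d$ with $0<d\le1$. Every scaling function satisfies
\begin{equation}\label{eq:Phi}
\min\Big\{1,\frac vu\Big\}\le\frac{\Phi(v)}{\Phi(u)}\le\max\Big\{1,\frac vu\Big\}\qquad(u,v>0).
\end{equation}
It follows that $\Phi\circ g$ is doubling whenever $g$ is, and that $g$ is at most a constant multiple of $\Phi\circ g$ on each bounded interval.

\begin{defn}[small space]
Let $\psi$ be a gauge and $\Phi$ a scaling function. The pair $(Y,\psi)$ is \emph{$\Phi$-small} if, for every $\varepsilon>0$, there are a countable open cover $(V_i)$ of $Y$ and weights $w_i>0$ such that
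\begin{equation}\label{eq:small}
\sum_i w_i\le1\quad\text{and}\quad\psi(\diam V_i)\le\varepsilon\,\Phi(w_i)\text{ for all }i.
\end{equation}
\end{defn}

\section{Generic Continuity}\label{sec:gc}

This section isolates the one set-theoretic hypothesis that we need. Let $\cN=\N^\N$ be the Baire space.

\begin{defn}[generic continuity]
$\GC$ is the following statement. For every function $F:\cN\to\cN$, there are a dense $G_\delta$ set $Z\subseteq\cN\times\cN$ and a continuous function $\sigma:Z\to\cN$ such that
\[\{(b,c)\in Z\mid \sigma(b,c)=F(b)\}\]
is nonmeager.
\end{defn}

Shelah~\cite{Shelah95} proved it consistent that every real function is continuous on a nonmeager set. The auxiliary variable $c$ makes $\GC$ a much easier statement to force. The following lemma is a standard $\Delta$-system argument, given in the appendix.

\begin{lemma}\label{lem:cohen}
Adding $(2^{\aleph_0})^+$ Cohen reals to any model of ZFC yields a model of $\GC$.
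\end{lemma}

In particular, $\GC$ holds in the usual Cohen model, obtained by adding $\aleph_2$ Cohen reals to a model of CH.

\section{The General Restriction Theorem}\label{sec:main}

We begin with a lemma of ZFC. It selects a subfamily of bounded cost from an arbitrary family of sets while retaining a definite amount of content. The sets need not be measurable, and we write $\mu^*$ for outer measure.

\begin{lemma}[thinning lemma]\label{lem:thin}
Let $X$ be a compact metric space, $g$ a doubling gauge, $\Phi$ a scaling function, and $\varphi=\Phi\circ g$. Let $\mu$ be a Borel measure on $X$ with
\begin{equation}\label{eq:mu}
0<\mu(X)\le1\quad\text{and}\quad\mu(B_r(x))\le g(r)\text{ for all }x\in X\text{ and }r>0.
\end{equation}
For every $a>0$ there are $\gamma,M>0$ with the following property. Whenever $(S_i)$ is a countable family of subsets of $X$ with $\mu^*(\bigcup_iS_i)>a$, and $w_i>0$ are weights with $\sum_iw_i\le1$, there is a finite set $I$ of indices such that
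\[\sum_{i\in I}\Phi(w_i)\le M\quad\text{and}\quad H^\varphi_\infty\Big(\bigcup_{i\in I}S_i\Big)\ge\gamma.\]
\end{lemma}

\begin{proof}
The measure $\mu$ has no atoms, so $\Delta=\diam X$ is positive. Let $E_i\supseteq S_i$ be a Borel hull of $S_i$, so that $\mu(E_i\setminus B)=0$ for every Borel set $B\supseteq S_i$. Put $D_i=E_i\setminus\bigcup_{j<i}E_j$ and $m_i=\mu(D_i)$. Keep only finitely many indices, all with $m_i>0$, whose total mass $m=\sum_im_i$ still exceeds $a$.

By~\eqref{eq:Phi}, the numbers $p_i=m_i/\Phi(m_i)$ lie in $(0,1]$. Let $\xi_i$ be independent $\{0,1\}$-valued random variables with means $p_i$, and let $I=\{i\mid\xi_i=1\}$. The upper bound in~\eqref{eq:Phi} gives $p_i\Phi(w_i)\le m_i+w_i$, so
\begin{equation}\label{eq:cost}
\E\sum_{i\in I}\Phi(w_i)\le2.
\end{equation}

To estimate the content, define the random measures
\[\nu=\sum_i\frac{\xi_i}{p_i}\,\mu|_{D_i}\quad\text{and}\quad\nu_i=\nu-\frac{\xi_i}{p_i}\,\mu|_{D_i}.\]
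For a finite Borel measure $\eta$ on $X$, let
\[\Omega(\eta)=\{x\in X\mid \eta(B_r(x))>2g(5r)\text{ for some }r\in(0,2\Delta]\}.\]
This set is open. The $5r$-covering lemma gives disjoint balls $B_{r_j}(x_j)$, each satisfying the inequality in this definition, whose enlargements cover $\Omega(\eta)$. Hence
\[\mu(\Omega(\eta))\le\sum_jg(5r_j)\le\tfrac12\eta(X).\]
Now let
\[\nu'=\sum_i\frac{\xi_i}{p_i}\,\mu|_{D_i\setminus\Omega(\nu_i)}.\]
Since $\nu_i$ is independent of $\xi_i$, and $\Omega(\nu_i)\subseteq\Omega(\nu)$, and $\E\,\nu(X)=m$, we have
\begin{equation}\label{eq:mass}
\E\,\nu'(X)=\sum_i\E\,\mu\big(D_i\setminus\Omega(\nu_i)\big)\ge m-\E\,\mu(\Omega(\nu))\ge\frac m2>\frac a2.
\end{equation}

Suppose that $U\subseteq X$ is closed and $\nu'(U)>0$. Then $d=\diam U$ is positive, and $U$ contains a point $x\in D_i\setminus\Omega(\nu_i)$ for some $i\in I$. The lower bound in~\eqref{eq:Phi} gives
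\begin{align*}
\nu'(U)&\le\nu_i(B_{2d}(x))+\frac{\mu(D_i\cap B_{2d}(x))}{p_i}\\
&\le2g(10d)+\frac{\min\{m_i,g(2d)\}\,\Phi(m_i)}{m_i}\\
&\le2g(10d)+\Phi(g(2d))\le C\varphi(d),
\end{align*}
where $C$ depends only on $g$, $\Phi$, and $\Delta$.

Let $S_I=\bigcup_{i\in I}S_i$. The closures of the sets in any countable cover of $S_I$ have a Borel union, which contains $\mu$-almost all of $D_i$ for each $i\in I$. This union therefore carries $\nu'$, and so $H^\varphi_\infty(S_I)\ge\nu'(X)/C$. By~\eqref{eq:cost} and~\eqref{eq:mass},
\[\E\Big[H^\varphi_\infty(S_I)-\frac a{8C}\sum_{i\in I}\Phi(w_i)\Big]\ge\frac a{4C}.\]
Choose an outcome for which the bracketed quantity is at least $a/(4C)$. Since $H^\varphi_\infty(S_I)\le\varphi(\Delta)$, the lemma holds with $\gamma=a/(4C)$ and $M=8C\varphi(\Delta)/a$.
\end{proof}

\begin{theorem}[general restriction theorem]\label{thm:main}
Assume $\GC$. Let $X$ be an analytic metric space, and let $g$ be a doubling gauge with $H^g(X)>0$. Let $\Phi$ be a scaling function, let $\varphi=\Phi\circ g$, and let $(Y,\psi)$ be $\Phi$-small. Then, for every $H^\varphi$-measurable map $f:X\to Y$, there is a set $E\subseteq X$ such that
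\[H^\varphi(E)>0\quad\text{and}\quad H^\psi(f(E))=0.\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:frostman}, we may pass to a subspace and assume that $X$ is compact and carries a measure $\mu$ satisfying~\eqref{eq:mu}. Suppose, for a contradiction, that the preimage under $f$ of every $H^\psi$-null set is $H^\varphi$-null.

\medskip
\noindent\emph{Step 1: Coding null sets.}
For each integer $q\ge1$, fix a cover of $Y$ and weights satisfying~\eqref{eq:small} with $\varepsilon=1/q$. Let $\cV$ be the countable family of all open sets in these covers. For each $l\in\N$, enumerate by $\N$, with repetitions allowed, the finite subfamilies of $\cV$ that have $\psi$-cost at most $2^{-l}$. For $b\in\cN$, let $G_l(b)$ be the union of the subfamily numbered $b(l)$ in the $l$th enumeration. Then
\[N(b)=\bigcap_k\bigcup_{l\ge k}G_l(b)\]
is $H^\psi$-null.

Let $\cU$ be the family of open balls in $X$ with rational radii and centers in a fixed countable dense set. For each $i\in\N$, enumerate in the same way the finite subfamilies of $\cU$ that have $\varphi$-cost at most $2^{-i}$. For $e\in\cN$, let $O_i(e)$ be the union of the subfamily numbered $e(i)$ in the $i$th enumeration.

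Every $H^\varphi$-null subset of $X$ is contained in $\bigcap_j\bigcup_{i\ge j}O_i(e)$ for some $e$. Indeed, since $\varphi$ is continuous and doubling, there is a sequence in $\cU$ of total cost at most $1$ that covers each point of the set infinitely often. Cut this sequence into finite blocks so that the $i$th block has cost at most $2^{-i}$. We may therefore choose a function $F:\cN\to\cN$ such that
\begin{equation}\label{eq:F}
f^{-1}(N(b))\subseteq\bigcup_{i\ge j}O_i(F(b))\quad\text{for all }b\in\cN\text{ and }j\in\N.
\end{equation}

Apply $\GC$ to $F$ to obtain $Z$ and $\sigma$. The set
\[S=\{(b,c)\in Z\mid\sigma(b,c)=F(b)\}\]
is nonmeager in $Z$. For all $z\in Z$ and $j\in\N$, define the open set
\[A_j(z)=\bigcup_{i\ge j}O_i(\sigma(z)).\]
It is the union of a family of $\varphi$-cost at most $2^{1-j}$. Fix a countable dense set $Z_0\subseteq Z$. Call a nonempty set $W\subseteq Z$ \emph{basic} if it consists of all $(b,c)\in Z$ such that $b$ and $c$ extend two given finite strings.

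Consider the countably many tuples $\tau=(W,k,j,z_0)$, where $W$ is basic, $k,j\in\N$, and $z_0\in W\cap Z_0$. Call $y\in Y$ a \emph{$\tau$-witness} for $x\in X$ if
\begin{equation}\label{eq:witness}
y\in G_l(b)\implies x\in A_j(z)\qquad\text{for all }z=(b,c)\in W\cap Z_0\text{ and all }l\ge k.
\end{equation}
Define
\[D_\tau=\{x\in X\setminus A_j(z_0)\mid x\text{ has a }\tau\text{-witness}\}.\]
We will show that every $D_\tau$ is $\mu$-null, and then that the union of these sets meets every Borel set of positive $\mu$ measure.

\medskip
\noindent\emph{Step 2: Every $D_\tau$ is $\mu$-null.}
Suppose that $\mu^*(D_\tau)>a>0$, and let $\gamma$ and $M$ be given by Lemma~\ref{lem:thin}. Choose $J>j$ with $2^{1-J}<\gamma$. By continuity of $\sigma$, there is a basic set $W'$ with $z_0\in W'\subseteq W$ on which the values $\sigma(z)(i)$, for $i<J$, are constant. Choose $l\ge k$ larger than the lengths of the strings defining $W'$, and choose $q\ge2^lM$.

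Let $(V_i)$ and $(w_i)$ be the cover and weights fixed for $q$ in Step 1, and let
\[S_i=\{x\in D_\tau\mid x\text{ has a }\tau\text{-witness in }V_i\}.\]
These sets cover $D_\tau$. Lemma~\ref{lem:thin} gives a finite set $I$ such that
\begin{equation}\label{eq:big}
H^\varphi_\infty\Big(\bigcup_{i\in I}S_i\Big)\ge\gamma
\end{equation}
and such that the family $\cJ=\{V_i\mid i\in I\}$ has $\psi$-cost at most $M/q\le2^{-l}$. Thus $\cJ$ occurs in the $l$th enumeration. The set $W'$ places no restriction on $b(l)$, and $Z_0$ is dense in $\cN\times\cN$. Hence there is a point $z=(b,c)\in W'\cap Z_0$ with $G_l(b)=\bigcup\cJ$.

Let $x\in\bigcup_{i\in I}S_i$. Then $x$ has a $\tau$-witness in $G_l(b)$, so $x\in A_j(z)$ by~\eqref{eq:witness}. On the other hand $x\notin A_j(z_0)$, and $\sigma(z)$ agrees with $\sigma(z_0)$ below $J$. Therefore $x\in A_J(z)$. It follows that
\[H^\varphi_\infty\Big(\bigcup_{i\in I}S_i\Big)\le2^{1-J}<\gamma,\]
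contradicting~\eqref{eq:big}.

\medskip
\noindent\emph{Step 3: A category argument.}
By Step 2, there is a Borel set $X'\subseteq X$ with $\mu(X')>0$ that is disjoint from every $D_\tau$. By~\eqref{eq:mu} and~\eqref{eq:Phi}, $H^\varphi(X')>0$. Apply Lemma~\ref{lem:frostman} to $X'$ and $\varphi$, and then apply Lusin's theorem to $f$ on the resulting set of finite measure. We obtain a compact set $K\subseteq X'$ on which $f$ is continuous and for which $\lambda=H^\varphi|_K$ is a nonzero finite measure with $\lambda(U)\le C\varphi(\diam U)$ for all Borel sets $U$. In particular,
\begin{equation}\label{eq:tail}
\lambda(A_j(z))\le C2^{1-j}\quad\text{for all }z\in Z\text{ and }j\in\N.
\end{equation}
Fix $j$ with $C2^{1-j}<\lambda(K)$.

Let $z=(b,c)\in S$, and let $L$ be the support of the restriction of $\lambda$ to the compact set $K\setminus A_j(z)$. Then $L$ is nonempty and compact. By~\eqref{eq:F}, $f(L)$ is disjoint from $N(b)$, so $L$ is the union of the closed sets
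\[L\setminus f^{-1}\Big(\bigcup_{l\ge k}G_l(b)\Big),\qquad k\in\N.\]
By the Baire category theorem, one of these sets contains $L\cap U$ for some $U\in\cU$ that meets $L$. Almost every point of $K\setminus A_j(z)$ lies in $L$, so for this $k$ and $U$ we have
\begin{align}
\lambda\big(U\setminus A_j(z)\big)&>0,\label{eq:pos}\\
\lambda\big((U\cap f^{-1}(G_l(b)))\setminus A_j(z)\big)&=0\quad\text{for all }l\ge k.\label{eq:zero}
\end{align}

There are only countably many pairs $(k,U)$, and $S$ is nonmeager. Hence one pair satisfies~\eqref{eq:pos} and~\eqref{eq:zero} for a nonmeager set of $z$. Fix this pair, and fix a basic set $W$ in which that set of $z$ is dense.

The left-hand sides of~\eqref{eq:pos} and~\eqref{eq:zero} are continuous functions of $z\in Z$. To see this, replace $A_j(z)$ by $\bigcup_{j\le i<J}O_i(\sigma(z))$. The resulting functions are locally constant, and by~\eqref{eq:tail} they differ from the original ones by at most $C2^{1-J}$. Consequently~\eqref{eq:zero} holds for \emph{every} $z\in W$, and~\eqref{eq:pos} holds for some $z_0\in W\cap Z_0$.

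Let $\tau=(W,k,j,z_0)$. Remove from $K\cap U$ the countably many $\lambda$-null sets in~\eqref{eq:zero}, one for each $z\in W\cap Z_0$ and $l\ge k$. For every remaining point $x$, the point $f(x)$ is a $\tau$-witness for $x$. By~\eqref{eq:pos}, some remaining point lies outside $A_j(z_0)$. This point belongs to $K\cap D_\tau$, contradicting $K\subseteq X'$.
\end{proof}

\begin{corollary}\label{cor:power}
Assume $\GC$. Let $X$ be analytic, let $Y$ be any separable metric space, and suppose that $0<s<\dimh(X)$, $t>0$, and $\dimh(Y)/t<\dimh(X)/s$. Then every $H^s$-measurable map $f:X\to Y$ sends some set of positive $H^s$ measure to an $H^t$-null set.
\end{corollary}

\begin{proof}
Choose $\alpha\in(s,\dimh(X))$ and $\beta>\dimh(Y)$ with $\beta/t<\alpha/s$. Let $g(r)=r^\alpha$ and $\Phi(u)=u^{s/\alpha}$, so that $H^g(X)>0$ and $\Phi(g(r))=r^s$. For every $\delta>0$, the space $Y$ has an open cover $V_1,V_2,\ldots$ whose diameters $d_i\le\delta$ satisfy $\sum_id_i^\beta\le1/2$. The weights $w_i=d_i^\beta+2^{-i-1}$ sum to at most $1$, and
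\[d_i^t\le\delta^{\,t-\beta s/\alpha}\,\Phi(w_i).\]
The exponent of $\delta$ is positive, so $(Y,r^t)$ is $\Phi$-small and Theorem~\ref{thm:main} applies.
\end{proof}

For Borel maps, an absoluteness argument removes the extra hypothesis. This gives a counterpart of M\'ath\'e's theorem for separable metric spaces and general gauges.

\begin{corollary}\label{cor:borel}
For Borel maps $f$, Theorem~\ref{thm:main} and Corollary~\ref{cor:power} hold in ZFC.
\end{corollary}

For measurable maps, some hypothesis beyond ZFC is needed, by Elekes's theorem. Measurability itself also cannot be dropped.

\begin{observation}\label{obs:wild}
In the model of Lemma~\ref{lem:cohen}, for all $s,t\in(0,1)$, there is a map $f:\R\to\R$ under which the preimage of every $H^t$-null set is $H^s$-null.
\end{observation}

Both statements are proven in the appendix.

\section{Isomorphism Theorems}\label{sec:iso}

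We now apply the restriction theorem to equivalences. Every equivalence is measurable, and no equivalence sends a set of positive measure to a null set.

\begin{theorem}[dimension invariance theorem]\label{thm:dim}
Assume $\GC$, let $s,t>0$, and let $f$ be an equivalence from $(X,H^s)$ to $(Y,H^t)$.
\begin{enumerate}
\item If $E\subseteq X$ is an analytic space with $\dimh(E)>s$, then $\dimh(f(E))/t\ge\dimh(E)/s$.
\item If $X$ and $Y$ are analytic and $H^s(X)>0$, then $\dimh(X)/s=\dimh(Y)/t$.
\end{enumerate}
\end{theorem}

\begin{proof}
If the inequality in part 1 failed, then the restriction $f:E\to f(E)$ would contradict Corollary~\ref{cor:power}. In part 2 both spaces have positive measure, so both ratios are at least $1$. If they were different, then the larger one would exceed $1$, and part 1 would fail for $f$ or for $f^{-1}$.
\end{proof}

\begin{theorem}[independence theorem]\label{thm:indep}
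If ZFC is consistent, then each of the following statements is consistent with ZFC.
\begin{enumerate}
\item For all $n\ge1$ and $0<s<t<n$, the spaces $(\R^n,H^s)$ and $(\R^n,H^t)$ are isomorphic.
\item For all $n\ge1$ and $0<s<t<n$, the spaces $(\R^n,H^s)$ and $(\R^n,H^t)$ are not equivalent, and hence not isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Elekes~\cite{Elekes} proved statement 1 from CH. Since $n/s\ne n/t$, Theorem~\ref{thm:dim} shows that $\GC$ implies statement 2, and $\GC$ is consistent by Lemma~\ref{lem:cohen}.
\end{proof}

On Euclidean spaces we can describe the equivalence classes completely. Call $\varphi$ an \emph{$n$-gauge} if it is a gauge such that $\varphi(1)=1$ and $\varphi(r)/r^n$ is nonincreasing. This says exactly that $u\mapsto\varphi(u^{1/n})$ is a scaling function.

\begin{theorem}[classification theorem]\label{thm:class}
Assume $\GC$. For every $n$-gauge $\varphi$ and every $m$-gauge $\psi$, the following conditions are equivalent.
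\begin{enumerate}
\item There is an equivalence from $(\R^n,H^\varphi)$ to $(\R^m,H^\psi)$.
\item The ratio $\varphi(u^{1/n})/\psi(u^{1/m})$ is bounded away from $0$ and $\infty$ as $u\to0^+$.
\item There are a Borel bijection $f:\R^n\to\R^m$ and a constant $C$ such that, for all $E\subseteq\R^n$,
\[C^{-1}H^\varphi(E)\le H^\psi(f(E))\le CH^\varphi(E).\]
\end{enumerate}
\end{theorem}

\begin{proof}
We prove here that 1 implies 2. The other implications are elementary theorems of ZFC and are proven in the appendix.

Let $\Phi(u)=\varphi(u^{1/n})$ and $\Psi(u)=\psi(u^{1/m})$. If 2 fails, then by symmetry we may assume that $\liminf_{u\to0^+}\Psi(u)/\Phi(u)=0$. We claim that $(\R^m,\psi)$ is $\Phi$-small.

Let $Q_1,Q_2,\ldots$ be closed unit cubes covering $\R^m$. There is a constant $c\ge1$ such that, for every $u\in(0,1]$, each $Q_j$ is covered by at most $c/u$ open sets of diameter at most $u^{1/m}$. Given $\varepsilon>0$, choose $u_j\in(0,1]$ with $\Psi(u_j)\le\varepsilon2^{-j}\Phi(u_j)/c$. Cover $Q_j$ in this way with $u=u_j$, and give each set $V$ in that cover the weight $w=2^{-j}u_j/c$. The total weight is at most $1$, and~\eqref{eq:Phi} gives
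\[\psi(\diam V)\le\Psi(u_j)\le\varepsilon\,\frac{2^{-j}}c\,\Phi(u_j)\le\varepsilon\,\Phi(w).\]
This proves the claim. Theorem~\ref{thm:main}, with $X=\R^n$ and $g(r)=r^n$, now shows that 1 fails.
\end{proof}

By Corollary~\ref{cor:borel}, Theorems~\ref{thm:dim} and~\ref{thm:class} hold in ZFC if equivalences are required to be Borel in both directions.

\section{Conclusion}

Whether a Hausdorff measure space determines its dimension depends on the ambient set theory. Under CH the measures $H^s$ on $\R^n$, for $0<s<n$, are all isomorphic. In the Cohen model their measurable sets and null sets already determine $s$, and the same data determine a general gauge up to a bounded factor.

Three questions are left open. First, Theorem~\ref{thm:class} classifies equivalences, not isomorphisms. For example, $(\R^2,H^1)$ and $(\R,H^{1/2})$ are equivalent, and we do not know whether they are isomorphic in the Cohen model.

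Second, we do not know whether the null ideals of $H^s$ and $H^t$, without their measurable sets, can fail to be isomorphic. Observation~\ref{obs:wild} shows that our restriction theorem cannot decide this in the Cohen model.

Finally, the thinning lemma uses a doubling gauge on the domain. It therefore says nothing about domains such as the hyperspaces of~\cite{LLM} with their exponential gauges, and we have not treated packing measures.

\appendix

\section{Proofs from Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:frostman}]
By Howroyd's theorem, there is a compact set $K_0\subseteq X$ such that $\lambda=H^g|_{K_0}$ is finite and nonzero. For $j\ge1$, the set
\[K_j=\{x\in K_0\mid\lambda(B_r(x))\le jg(r)\text{ for all }r>0\}\]
is compact. Let $R=K_0\setminus\bigcup_{j\ge1}K_j$. At each $x\in R$, the ratio $\lambda(B_r(x))/g(r)$ is unbounded as $r\to0^+$. For all $j\ge1$ and $\delta>0$, the $5r$-covering lemma therefore gives disjoint balls $B_{r_i}(x_i)$, with $10r_i\le\delta$ and $\lambda(B_{r_i}(x_i))>jg(r_i)$, whose enlargements cover $R$. Thus
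\[H^g_\delta(R)\le\sum_ig(10r_i)\le c\,\lambda(K_0)/j,\]
where $c$ depends only on $g$. Hence $H^g(R)=0$, and $K=K_j$ has positive measure for some $j\ge1$. A set $U$ of diameter $d>0$ that meets $K$ lies in a ball of radius $2d$ centered in $K$, so $H^g(K\cap U)\le jg(2d)\le Cg(d)$. Sets of diameter $0$ are null.
\end{proof}

\section{Proofs from Section 3}

We use standard facts about Cohen forcing and $\Delta$-systems, for which see~\cite{Jech}.

\begin{proof}[Proof of Lemma~\ref{lem:cohen}]
Let $V$ be the ground model, and let $\kappa=(2^{\aleph_0})^+$. Add Cohen reals $r_p\in\cN$, indexed by $p\in\kappa\times\N$, using finite conditions. For $T\subseteq\kappa\times\N$, write $r|T$ for the family $(r_p)_{p\in T}$. Let $b_\alpha=r_{(\alpha,0)}$.

Let $F:\cN\to\cN$ be a function in the extension, and fix a name for it that is forced by every condition to be such a function. For each $\alpha<\kappa$, there are in $V$ a countable set $T_\alpha\supseteq\{\alpha\}\times\N$ and a Borel function $h_\alpha$ such that $F(b_\alpha)=h_\alpha(r|T_\alpha)$ is forced.

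The cardinal $\kappa$ is regular, and $\theta^{\aleph_0}<\kappa$ for all $\theta<\kappa$. By the $\Delta$-system lemma, there are a set $I\subseteq\kappa$ of size $\kappa$ and a countable set $T$ such that $T_\alpha\cap T_\beta=T$ for all distinct $\alpha,\beta\in I$. After discarding countably many indices, we may assume that $T$ is disjoint from $\{\alpha\}\times\N$ for every $\alpha\in I$.

For $\alpha\in I$, enumerate the infinite set $T_\alpha\setminus(T\cup\{(\alpha,0)\})$ in $V$. Use a fixed homeomorphism $\cN^\N\to\cN$ to combine the corresponding Cohen reals into one real $c_\alpha$. Then $h_\alpha$ becomes a Borel function of the triple $(r|T,b_\alpha,c_\alpha)$. There are only $2^{\aleph_0}<\kappa$ Borel codes in $V$, so we may shrink $I$, keeping its size $\kappa$, to make this the same function $h$ for all $\alpha\in I$.

In the extension, the Borel function $(b,c)\mapsto h(r|T,b,c)$ is continuous on some dense $G_\delta$ set $Z$. Let $\sigma$ be its restriction to $Z$. Let $M\subseteq\cN\times\cN$ be any meager Borel set containing the complement of $Z$. A code for $M$ lies in $V[r|T']$ for some countable $T'\in V$. The sets $T_\alpha\setminus T$ are pairwise disjoint, so one of them is disjoint from $T'$. For this $\alpha$, the pair $(b_\alpha,c_\alpha)$ is Cohen generic over $V[r|T']$ and hence lies outside $M$. It also satisfies $\sigma(b_\alpha,c_\alpha)=F(b_\alpha)$. Thus no meager set contains all the solutions of $\sigma(b,c)=F(b)$.
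\end{proof}

\section{Proofs from Section 4}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
It suffices to treat Theorem~\ref{thm:main}. By Lemma~\ref{lem:frostman} and Lusin's theorem, we may assume that $X$ is compact and carries a measure satisfying~\eqref{eq:mu}, that $f$ is continuous, and that $Y=f(X)$. The covers in~\eqref{eq:small} may then be taken finite.

The spaces, the map, the gauges, the measure, and a sequence of these covers with $\varepsilon\to0$ are coded by a real. Their stated properties persist when they are reinterpreted in the forcing extension of Lemma~\ref{lem:cohen}. In that extension, Theorem~\ref{thm:main} gives an $H^\psi$-null Borel set $N$ with $H^\varphi(f^{-1}(N))>0$. Lemma~\ref{lem:frostman} then gives a compact set $K\subseteq X$, a probability measure $\lambda$ on $K$, and a constant $C$ such that
\[\lambda(B_r(x))\le C\varphi(r)\text{ for all }x\text{ and }r,\quad\text{and}\quad H^\psi(f(K))=0.\]
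The first condition need only be checked on a countable dense set of centers and rational radii. The second is witnessed by finite open covers, because $f(K)$ is compact. The existence of $K$, $\lambda$, and $C$ is therefore a $\Sigma^1_1$ statement about the code, and it holds in the ground model by Mostowski absoluteness~\cite{Jech}. The bound on $\lambda$ implies that $H^\varphi(K)>0$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs:wild}]
The extension satisfies $2^{\aleph_0}=\kappa$. List its $H^t$-null Borel subsets of $\R$ as $N_\alpha$ for $\alpha<\kappa$, and regard the Cohen reals as a family $(x_\alpha)_{\alpha<\kappa}$ in $\R$. Let $A\subseteq\R$ be a dense $G_\delta$ set with $H^s(A)=0$ that is coded in the ground model.

Every $x\in\R$ depends on only countably many of the Cohen reals. All the others belong to the comeager set $x-A$, so $x\in A+x_\alpha$ for all but countably many $\alpha$. Choose $f(x)$ outside the null set $\bigcup\{N_\alpha\mid x\notin A+x_\alpha\}$. Then $f^{-1}(N_\alpha)\subseteq A+x_\alpha$ for every $\alpha$.
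\end{proof}

\section{Proofs from Section 5}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:class}]
A Borel bijection between Euclidean spaces has a Borel inverse. A map as in condition 3 therefore preserves Borel sets, null sets, and finiteness of measure in both directions. By the description of measurable sets in Section~\ref{sec:prelim}, it is an equivalence. Thus 3 implies 1.

Now assume 2, and let $\Sigma=(\{0,1\}^{nm})^\N$. Define $\pi:\Sigma\to[0,1]^n$ by reading each letter as the next $m$ binary digits of each of $n$ coordinates. Define $\pi':\Sigma\to[0,1]^m$ by reading each letter as the next $n$ binary digits of each of $m$ coordinates. Both maps send a cylinder of length $k$ onto a closed dyadic cube of volume $2^{-nmk}$.

Give each cylinder of length $k$ the cost $\varphi(2^{-mk})$, and let $\Lambda$ be the outer measure on $\Sigma$ defined by covers with arbitrarily long cylinders. By 2, this cost is comparable to $\psi(2^{-nk})$. Both gauges are doubling, and a set meets only boundedly many dyadic cubes of a given size comparable to its diameter. Hence
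\begin{equation}\label{eq:net}
H^\varphi(\pi(E))\asymp\Lambda(E)\asymp H^\psi(\pi'(E))\quad\text{for all }E\subseteq\Sigma,
\end{equation}
with constants independent of $E$.

The map $\pi$ has a Borel right inverse. The space $\Sigma$ splits into $2^m$ Borel sets on each of which $\pi'$ is injective, according to which of the $m$ digit sequences are eventually constant with value $1$. It follows that $\R^n$ splits into countably many Borel pieces, each with a Borel injection into $[0,1]^m$, and by~\eqref{eq:net} these injections distort measure by a uniformly bounded factor. Translating their images into disjoint cubes gives a Borel injection $f_1:\R^n\to\R^m$ with $H^\psi(f_1(E))\asymp H^\varphi(E)$ for all $E$.

By symmetry, there is a Borel injection $f_2:\R^m\to\R^n$ with the corresponding property. The Schr\"oder--Bernstein construction yields a Borel bijection that agrees with $f_1$ on a Borel set and with $f_2^{-1}$ on its complement. This bijection satisfies 3.
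\end{proof}

\end{document}
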